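\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\depth}{\operatorname{depth}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title[$Z$-polynomials of convex polytopes]
{Positivity for $Z$-polynomials of convex polytopes via dual cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $Z$-polynomial of any convex polytope is the product
of $1+x$ (in even dimension) or $(1+x)^2$ (in odd dimension) and a
polynomial with nonnegative coefficients. The quotient has a nonnegative
refinement in two variables, which contains the toric $g$-polynomials of
both the polytope and its polar. This is a partial result on the
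$\gamma$-positivity of $Z$-polynomials, which we do not settle.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

The $Z$-polynomial originated in matroid theory (see \cite{PXY}).
Proudfoot \cite{Pr} later attached such a polynomial to any poset with a
kernel in the sense of Stanley \cite{St2}. It is always palindromic, so,
if its degree is $n$, it has a unique expansion
$$
Z(x)=\sum_{j}\gamma_j\,x^j(1+x)^{n-2j}.
$$
For matroids all the $\gamma_j$ are nonnegative, by \cite{FMSV}. This
property is called {\em $\gamma$-positivity}. It implies that $Z$ is
unimodal, and also that $Z$ keeps nonnegative coefficients when it is
divided by any power of $1+x$ that divides it.

The case of face lattices of convex polytopes is much less understood.
Answering a question from \cite{Pr}, Ferroni and Riccardi \cite{FR}
identified the $Z$-polynomial with the toric $h$-polynomial of the poset
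of intervals of the lattice. If this poset is again the face lattice of
a polytope, called the antiprism, then $Z$ is unimodal by the hard
Lefschetz theorem of Karu \cite{Ka}. However, Dobbins \cite{Do} found
polytopes with no antiprism. For a general polytope, the unimodality of
$Z$ is an instance of Stanley's open conjecture \cite{St1} on
Cohen-Macaulay Eulerian lattices. We are not aware of a proof of
$\gamma$-positivity even for the class of polytopes that have antiprisms.

In this paper, we prove a form of the second consequence of
$\gamma$-positivity for all convex polytopes. No rationality assumption
and no antiprism are needed. Let $P$ have dimension $n-1$, and set
$k=\lfloor (n-1)/2\rfloor$. We construct a polynomial $H(u,v)$ with
{\em nonnegative} integer coefficients such that
$$
Z(x)=(1+x)^{n-2k}H(x,x).
$$
Polarity interchanges $u$ and $v$, and the restrictions of $H$ to the two
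coordinate axes determine the toric $g$-polynomials of $P$ and of its
polar. The nonnegativity of $H$ is derived from a three-parameter family
of inequalities, each of which is proved by exhibiting a vector space of
the required dimension. When $n$ is even, already the statement in one
variable is not a formal consequence of unimodality. We stress that our
results fall short of both $\gamma$-positivity and unimodality. The
inequality that we lack is spelled out in Remark~\ref{r:missing}.

The proof rests on the combinatorial intersection cohomology of
\cite{BBFK,BL,Ka}, applied simultaneously to a cone and to its dual. The
way we join the two sides, the differential on the resulting complex, and
the idea of comparing its two natural filtrations are adapted from
Borisov and Mavlyutov \cite[Section~10]{BM}, who used them for the
semigroup rings of dual reflexive Gorenstein cones. The new points are
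that for intersection cohomology this complex is acyclic, and that its
acyclicity controls the Koszul homology along a generic conormal subspace.

The paper is organized as follows. In Section~\ref{s:ih}, we fix the
notation and quote what we need about intersection cohomology.
Section~\ref{s:module} introduces a bigraded module and its two
filtrations. In Section~\ref{s:gamma}, we use the Hilbert series of this
module to define $H$, and we state our main result,
Theorem~\ref{t:main}. Its proof occupies the next two sections:
Section~\ref{s:acyclic} treats the acyclic complex, and
Section~\ref{s:koszul} the Koszul homology. A change of variables used in
the last step is left to the Appendix.

\section{Intersection cohomology of polyhedral cones}\label{s:ih}

In this section, we recall the polynomials and the modules attached to
the faces of a cone. It will be convenient to replace the polytope $P$ by
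the cone over it.

Let $V$ be a real vector space of dimension $n\ge1$, and let $C\subset V$
be a pointed polyhedral cone of dimension $n$. Its faces, including $0$
and $C$, will be denoted by $\sigma,\tau,\rho$, and $V_\sigma$ is the
linear span of $\sigma$. The faces of the dual cone $C^*\subset V^*$ are
the cones $\sigma^*=C^*\cap\sigma^\perp$. The face $\sigma^*$ spans
$\sigma^\perp$, and the correspondence $\sigma\mapsto\sigma^*$ reverses
inclusions. For a vector space $W$, we write $\RR[W]$ for the ring of
polynomial functions on $W$, with linear functions in degree~$1$.

\begin{defn}\cite{St1,Pr}\label{d:z}
The {\em toric $g$-polynomial} of a pointed cone $\sigma$ is determined
by $g_0=1$, by $\deg g_\sigma<(\dim\sigma)/2$ for $\sigma\ne0$, and by
$$
x^{\dim\sigma}g_\sigma(x^{-1})=
\sum_{\tau\subseteq\sigma}g_\tau(x)(x-1)^{\dim\sigma-\dim\tau}.
$$
The {\em $Z$-polynomial} of $C$ is
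$$
Z(x)=\sum_{\sigma\subseteq C}x^{\dim\sigma}g_\sigma(x^{-1})\,
g_{\sigma^*}(x).
$$
\end{defn}

The next statement collects the standard properties of the stalks of the
minimal extension sheaf. The sheaf was constructed in \cite{BBFK,BL}, and
the formulas for the ranks depend on the hard Lefschetz theorem of
\cite{Ka}. We refer to \cite{Br} for a survey. By the {\em graded rank}
of a free module we mean the generating function of the degrees of a
homogeneous basis.

\begin{thm}\cite{BBFK,BL,Ka}\label{t:ih}
There are graded $\RR[V]$-modules $L_\sigma$, for $\sigma\subseteq C$, and
degree preserving homomorphisms $L_\sigma\to L_\tau$, for
$\tau\subseteq\sigma$, which are compatible with composition and have the
following properties.

{\rm (i)} The action on $L_\sigma$ factors through $\RR[V_\sigma]$, and
$L_\sigma$ is a free $\RR[V_\sigma]$-module of graded rank $g_\sigma(x)$.

{\rm (ii)} The map $L_\sigma\to\varprojlim_{\tau\subsetneq\sigma}L_\tau$
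is surjective.

{\rm (iii)} Its kernel $L^\circ_\sigma$ is a free $\RR[V_\sigma]$-module
of graded rank $x^{\dim\sigma}g_\sigma(x^{-1})$.
\end{thm}

The same theorem applies to $C^*$. We denote the modules attached to the
face $\sigma^*$ by $N_\sigma$ and $N_\sigma^\circ$. Thus, $N_\sigma$ is
an $\RR[V^*]$-module which is free over $\RR[\sigma^\perp]$, and the maps
go from $N_\sigma$ to $N_\tau$ for $\sigma\subseteq\tau$.

\section{The bigraded module of a pair of dual cones}\label{s:module}

Here, we glue the modules $L_\sigma$ and $N_\sigma$ into a single module
over the ring
$$
S=\RR[V\times V^*]=\RR[V]\otimes\RR[V^*].
$$
All tensor products are taken over $\RR$. The ring $S$ is bigraded, with
linear functions on $V$ in degree $(1,0)$ and those on $V^*$ in degree
$(0,1)$. The natural pairing of $V$ and $V^*$ is an element $q\in S$ of
degree $(1,1)$.

\begin{defn}\label{d:m}
Let $M$ be the bigraded $S$-module of all collections
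$$
(m_\rho)\in\bigoplus_{\rho\subseteq C}L_\rho\otimes N_\rho
$$
such that, whenever $\rho\subseteq\rho'$, the elements $m_\rho$ and
$m_{\rho'}$ have the same image in $L_\rho\otimes N_{\rho'}$. For an
integer $r$, define the submodules
$$
M^{\ge r}=\{m:\ m_\rho=0\text{ if }\dim\rho<r\},\qquad
M_{\le r}=\{m:\ m_\rho=0\text{ if }\dim\rho>r\}.
$$
\end{defn}

Note that $qM=0$, because $q$ vanishes on every $V_\rho\times\rho^\perp$.

\begin{pr}\label{p:filt}
The projections $m\mapsto m_\sigma$ induce isomorphisms of bigraded
$S$-modules
$$
M^{\ge r}/M^{\ge r+1}\cong\bigoplus_{\dim\sigma=r}
L_\sigma^\circ\otimes N_\sigma,\qquad
M_{\le r}/M_{\le r-1}\cong\bigoplus_{\dim\sigma=r}
L_\sigma\otimes N^\circ_\sigma.
$$
\end{pr}

\begin{proof}
The projections are $S$-linear, so it suffices to work with vector
spaces. Every element $l$ of a basis of $L_\sigma^\circ$ extends to a
compatible collection $(l_\rho)$ with $l_\sigma=l$ and with $l_\rho=0$
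for $\rho\not\supseteq\sigma$. Indeed, for $\rho\supsetneq\sigma$ one
chooses $l_\rho$ by induction on $\dim\rho$, using
Theorem~\ref{t:ih}(ii). Any element of $L_\rho$ is uniquely a combination
of the $l_\rho$ with $\sigma\subseteq\rho$, as one sees by removing its
restrictions to the faces of $\rho$ in the order of increasing dimension.
Doing the same for $C^*$, we get identifications of vector spaces
$$
L_\rho=\bigoplus_{\sigma\subseteq\rho}L_\sigma^\circ,\qquad
N_\rho=\bigoplus_{\tau\supseteq\rho}N_\tau^\circ,
$$
under which all the maps become the obvious projections.

Now, $m_\rho$ has a component in $L^\circ_\sigma\otimes N^\circ_\tau$ for
each pair with $\sigma\subseteq\rho\subseteq\tau$. The condition of
Definition~\ref{d:m} says that this component does not depend on $\rho$.
Hence,
\begin{equation}\label{e:split}
M=\bigoplus_{\sigma\subseteq\tau}L^\circ_\sigma\otimes N^\circ_\tau
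\end{equation}
as a vector space. In this decomposition, $M^{\ge r}$ is the sum of the
terms with $\dim\sigma\ge r$, and $M_{\le r}$ is the sum of the terms
with $\dim\tau\le r$. Both isomorphisms follow.
\end{proof}

\begin{cor}\label{c:depth}
Each of the modules $M$, $M^{\ge r}$, $M_{\le r}$ is finitely generated,
and is either zero or has depth $n$.
\end{cor}

\begin{proof}
These modules are iterated extensions of free modules of finite rank over
the rings $\RR[V_\sigma\times\sigma^\perp]$, which are polynomial rings
in $n$ variables.
\end{proof}

Let $F(s,t)=\sum\dim M_{a,b}\,s^at^b$ be the Hilbert series of $M$. The
two filtrations give two formulas for it. Writing $r=\dim\sigma$ and
$c=n-r$, we have
\begin{equation}\label{e:hilb}
F(s,t)=\sum_{\sigma\subseteq C}
\frac{g_\sigma(s)\;t^cg_{\sigma^*}(t^{-1})}{(1-s)^r(1-t)^c}
=\sum_{\sigma\subseteq C}
\frac{s^rg_\sigma(s^{-1})\;g_{\sigma^*}(t)}{(1-s)^r(1-t)^c}.
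\end{equation}
In particular, $Z(x)=(1-x)^nF(x,x)$.

\section{The $\gamma$-polynomial in two variables}\label{s:gamma}

The equality of the two sums in \eqref{e:hilb} is a bigraded form of the
palindromicity of $Z$. Our next goal is to convert it into a bigraded
form of the $\gamma$-expansion. Recall that $k=\lfloor(n-1)/2\rfloor$,
and set
\begin{equation}\label{e:wxy}
w=\frac{1-st}{(1-s)(1-t)},\qquad
X=\frac{s(1-t)^2}{(1-st)^2},\qquad
Y=\frac{t(1-s)^2}{(1-st)^2}.
\end{equation}

\begin{pr}\label{p:gamma}
There is a unique polynomial $\gamma(X,Y)=\sum\gamma_{a,b}X^aY^b$ such
that
$$
F(s,t)=w^n\gamma(X,Y).
$$
It has integer coefficients and total degree at most $k$. Moreover,
$\gamma(X,0)=g_C(X)$, $\gamma(0,Y)=g_{C^*}(Y)$, and
$\gamma_j=\sum_{a+b=j}\gamma_{a,b}$.
\end{pr}

\begin{proof}
With $r$ and $c$ as in \eqref{e:hilb}, consider the polynomial
$$
\Phi(z_1,z_2)=\sum_{\sigma\subseteq C}
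z_1^r\,g_\sigma\Bigl(\frac{z_2}{z_1}\Bigr)\,
(1-z_1)^c\,g_{\sigma^*}\Bigl(\frac{1-z_2}{1-z_1}\Bigr)\in\ZZ[z_1,z_2].
$$
At least one of the cones $\sigma$, $\sigma^*$ is nonzero, so
\begin{equation}\label{e:deg}
\deg g_\sigma+\deg g_{\sigma^*}<n/2.
\end{equation}
Therefore, $\Phi$ has degree at most $k$ in $z_2$. Substitute the
algebraically independent functions $z_1=(1-t)/(1-st)$ and $z_2=sz_1$.
Then
$$
wz_1=\frac1{1-s},\quad wz_2=\frac s{1-s},\quad
w(1-z_1)=\frac t{1-t},\quad w(1-z_2)=\frac1{1-t},
$$
and the two sums in \eqref{e:hilb} are $w^n\Phi(z_1,z_2)$ and
$w^n\Phi(z_2,z_1)$. Hence, $\Phi$ is symmetric. A symmetric polynomial of
degree at most $k$ in each variable has total degree at most $k$ as a
polynomial in $z_1+z_2$ and $z_1z_2$. Since $z_1z_2=X$ and
$z_1+z_2=1+X-Y$, this gives the existence and uniqueness of $\gamma$.

The last three formulas are obtained from \eqref{e:hilb} by putting
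$t=0$, $s=0$ and $s=t=x$, respectively. In the third case,
$w=(1+x)/(1-x)$ and $X=Y=x/(1+x)^2$.
\end{proof}

\begin{defn}\label{d:h}
For integers $A$ and $B$, define the power series
$$
H^{A,B}(u,v)=(1+u)^A(1+v)^B\,
\gamma\Bigl(\frac u{(1+u)(1+v)},\frac v{(1+u)(1+v)}\Bigr).
$$
We write $H=H^{k,k}=\sum h_{a,b}u^av^b$.
\end{defn}

By Proposition~\ref{p:gamma},
$$
H(u,v)=\sum_{a+b\le k}\gamma_{a,b}\,u^av^b
\bigl((1+u)(1+v)\bigr)^{k-a-b}
$$
is a polynomial, and $Z(x)=(1+x)^{n-2k}H(x,x)$. Each term of the above
sum is unchanged when we replace $(u,v)$ by $(v^{-1},u^{-1})$ and
multiply by $(uv)^k$. Thus,
\begin{equation}\label{e:sym}
h_{a,b}=h_{k-b,\,k-a}.
\end{equation}
Also, \eqref{e:hilb} shows that passing from $C$ to $C^*$ interchanges
the two variables in $F$, and hence in $\gamma$ and $H$.

We can now state the main result. It will be proved in
Section~\ref{s:koszul}.

\begin{thm}\label{t:main}
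Let $A,B$ be integers with $A+B=n-2$, and let $a,b\ge0$ satisfy
$a+b\le\min(A,B)+1$. Then the coefficient of $u^av^b$ in $H^{A,B}$ is
nonnegative.
\end{thm}

\begin{cor}\label{c:main}
For every convex polytope, all the coefficients of $H$ are nonnegative.
In particular, $Z(x)/(1+x)^{n-2k}$ is a polynomial with nonnegative
coefficients.
\end{cor}

\begin{proof}
By \eqref{e:sym}, it is enough to consider $h_{a,b}$ with $a+b\le k$. If
$n=2k+2$, apply the theorem with $A=B=k$. If $n=2k+1$, apply it with
$A=k$ and $B=k-1$, and use $H=(1+v)H^{k,k-1}$.
\end{proof}

\begin{rem}
For an $m$-gon, $H=1+(m-2)(u+v)+uv$. For a $3$-polytope with $f_0$
vertices and $f_2$ facets, $H=1+(f_0-3)u+(f_2-3)v+uv$. These examples
show that, in general, $Z$ is not divisible by a higher power of $1+x$.
\end{rem}

\begin{rem}
For even $n$, the last statement of Corollary~\ref{c:main} does not
follow from unimodality and divisibility. For instance,
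$$
1+x+x^2+2x^3+x^4+x^5+x^6=(1+x)^2(1-x+2x^2-x^3+x^4).
$$
So the corollary adds to the hard Lefschetz inequalities even when the
antiprism exists.
\end{rem}

\section{An acyclic complex}\label{s:acyclic}

In this section, we study the analog for $M$ of the complex from
\cite[Section~10]{BM}. The degree bound \eqref{e:deg} will force its
cohomology to vanish.

Let $x_1,\dots,x_n$ and $y_1,\dots,y_n$ be dual systems of linear
coordinates on $V$ and $V^*$, so that $q=\sum x_iy_i$. Denote by $\xi_i$
the element $x_i$ regarded as a generator of the exterior algebra
$\Lambda^*V^*$, and by $\iota_i$ the contraction dual to $\xi_i$. The
operator
$$
D=\sum_{i=1}^n x_i\otimes\iota_i+\sum_{i=1}^n y_i\otimes(\xi_i\wedge)
$$
does not depend on the choice of coordinates, and $D^2=q$. Hence, it is a
differential on $U\otimes\Lambda^*V^*$ for every $S$-module $U$
annihilated by $q$.

\begin{pr}\label{p:acyclic}
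The cohomology of $M\otimes\Lambda^*V^*$ with respect to $D$ is zero.
\end{pr}

\begin{proof}
For a bigraded module $U$, give $U_{a,b}\otimes\Lambda^lV^*$ the
{\em weight} $a-b+l$. The differential $D$ preserves the weight.

Suppose first that $U$ is free over $\RR[V_\sigma\times\sigma^\perp]$,
and put $r=\dim\sigma$, $c=n-r$. Choose the coordinates so that
$x_{r+1},\dots,x_n$ vanish on $V_\sigma$. Then $y_1,\dots,y_r$ vanish on
$\sigma^\perp$, and each generator of $U$ contributes a copy of the
complex
$$
\bigotimes_{i\le r}\bigl(\RR[x_i]\otimes\Lambda^*(\xi_i),\,x_i\iota_i\bigr)
\otimes
\bigotimes_{i>r}\bigl(\RR[y_i]\otimes\Lambda^*(\xi_i),\,
y_i\,\xi_i\wedge\bigr).
$$
Its cohomology is spanned by $\xi_{r+1}\wedge\dots\wedge\xi_n$. So a
generator of degree $(a,b)$ gives one class, of weight $a-b+c$.

By Theorem~\ref{t:ih}, the generators of $L_\sigma\otimes N^\circ_\sigma$
have degrees $(i,c-j)$, where $i\le\deg g_\sigma$ and
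$j\le\deg g_{\sigma^*}$. The corresponding weights are $i+j<n/2$, by
\eqref{e:deg}. The filtration $M_{\le r}$ now shows that
$M\otimes\Lambda^*V^*$ has no cohomology of weight at least $n/2$.

On the other hand, the generators of $L^\circ_\sigma\otimes N_\sigma$
have degrees $(r-i,j)$ and give the weights $n-i-j>n/2$. So the
filtration $M^{\ge r}$ shows that there is no cohomology of weight at
most $n/2$.
\end{proof}

\section{Koszul homology along a conormal subspace}\label{s:koszul}

We will now identify the coefficients in Theorem~\ref{t:main} with
dimensions of graded pieces of quotients of $M$. The linear forms by which
we divide do not form a regular sequence on $M$, and most of the work goes
into showing that the higher Koszul homology cancels.

Fix integers $\alpha,\beta\ge0$ with $\alpha+\beta=n$. Let $E\subseteq V$
be a subspace of dimension $\beta$ which is generic, in the sense that
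\begin{equation}\label{e:generic}
E\cap V_\sigma=0\ \text{ if }\dim\sigma\le\alpha,\qquad
E+V_\sigma=V\ \text{ if }\dim\sigma\ge\alpha.
\end{equation}
Choose the coordinates so that $x_1,\dots,x_\alpha$ vanish on $E$. The
conormal subspace $E\times E^\perp\subset V\times V^*$ is then cut out by
the sequence
$$
\theta=(\theta_1,\dots,\theta_n)=
(x_1,\dots,x_\alpha,y_{\alpha+1},\dots,y_n).
$$
For a bigraded $S$-module $U$, we denote by $T_i(U)$ its Koszul homology
with respect to $\theta$. It is computed from
$U\otimes\Lambda^*(\varepsilon_1,\dots,\varepsilon_n)$, where
$\varepsilon_j$ has the same bidegree as $\theta_j$, so the Koszul
differential $\partial$ preserves the bidegree.

\begin{lem}\label{l:vanish}
If $i\ge2$, $2a-i\le\alpha$ and $2b-i\le\beta$, then $T_i(M)_{a,b}=0$.
\end{lem}

\begin{proof}
The submodules $M'=M^{\ge\alpha+1}$ and $M''=M_{\le\alpha}$ intersect
trivially, which gives an exact sequence
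$$
0\to M'\oplus M''\to M\to Q\to0.
$$
We will check the required vanishing for $Q$, $M'$ and $M''$ in turn.

The module $Q$ is a quotient of $M/M'$, which embeds into
$\bigoplus_{\dim\rho\le\alpha}L_\rho\otimes N_\rho$. It is also a
quotient of $M/M''$, which embeds into
$\bigoplus_{\dim\rho>\alpha}L_\rho\otimes N_\rho$. Hence, every point of
the support of $Q$ lies in some $V_\sigma\times\tau^\perp$ with
$\dim\sigma\le\alpha<\dim\tau$. By \eqref{e:generic}, such a subspace
meets $E\times E^\perp$ only at the origin, so $Q/(\theta)Q$ has finite
length. If $Q\ne0$, it follows that the grade of the ideal $(\theta)$ on
$Q$ equals $\depth Q$. This depth is at least $n-1$, by
Corollary~\ref{c:depth}. Therefore, $T_i(Q)=0$ for $i\ge2$ (see
\cite[Theorem~1.6.17]{BH}).

Next, let $U$ be a free module over $\RR[V_\sigma\times\sigma^\perp]$,
and let $r=\dim\sigma$. By \eqref{e:generic}, the subspaces
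$V_\sigma\times\sigma^\perp$ and $E\times E^\perp$ intersect in dimension
$|r-\alpha|$. So, after a linear change of $\theta$, exactly $|r-\alpha|$
of the forms act on $U$ by zero, and the others form a regular sequence.
Thus,
\begin{equation}\label{e:excess}
T_i(U)=0\quad\text{for }i>|r-\alpha|.
\end{equation}

The module $M'$ is filtered by the modules
$U=L^\circ_\sigma\otimes N_\sigma$ with $r>\alpha$. Suppose that
$T_i(U)_{a,b}\ne0$. Since $L_\sigma^\circ$ is generated in degrees
greater than $r/2$, we have $2a>r$. Together with \eqref{e:excess}, this
gives $2a-i>\alpha$, contrary to the assumption.

Finally, $M''$ is filtered by the modules
$U=L_\sigma\otimes N^\circ_\sigma$ with $c=n-r\ge\beta$. Suppose that
$T_i(U)_{a,b}\ne0$. Then $2\le i\le c-\beta$, by \eqref{e:excess}. In
particular, $c>0$, so $N^\circ_\sigma$ is generated in degrees greater
than $c/2$, and $2b>c$. We get $2b-i>\beta$, which is again a
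contradiction.
\end{proof}

\begin{rem}
In terms of \eqref{e:split}, the module $Q$ corresponds to the intervals
$[\sigma,\tau]$ with $\dim\sigma\le\alpha<\dim\tau$. These intervals
form a Bier poset in the sense of \cite{BPSZ}, without its top element.
\end{rem}

\begin{thm}\label{t:dim}
If $0\le2a\le\alpha$ and $0\le2b\le\beta$, then $\dim(M/(\theta)M)_{a,b}$
is the coefficient of $s^at^b$ in
$$
\frac{(1-s)^\alpha(1-t)^\beta}{1-st}\,F(s,t).
$$
\end{thm}

\begin{proof}
Put $(\eta_1,\dots,\eta_n)=(y_1,\dots,y_\alpha,x_{\alpha+1},\dots,x_n)$,
so that $q=\sum\theta_j\eta_j$. The Koszul complex
$K=M\otimes\Lambda^*(\varepsilon_1,\dots,\varepsilon_n)$ carries a second
differential
$$
e=\sum_{j=1}^n\eta_j\otimes(\varepsilon_j\wedge),
$$
which raises the homological degree by $1$ and the bidegree by $(1,1)$.
We have $\partial e+e\partial=q=0$.

We claim that $K$ is acyclic with respect to $\partial+e$. Indeed,
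$\partial+e=\sum_j(x_j\otimes\phi_j+y_j\otimes\psi_j)$. Here, for
$j\le\alpha$, the operator $\psi_j$ is the multiplication by
$\varepsilon_j$ and $\phi_j$ is the dual contraction, while for $j>\alpha$
their roles are interchanged. The operators $\phi_j,\psi_j$ satisfy the
same anticommutation relations as $\iota_j,\,\xi_j\wedge$, and all the
$\phi_j$ annihilate
$\varepsilon_{\alpha+1}\wedge\dots\wedge\varepsilon_n$. Hence,
$(K,\partial+e)$ is isomorphic to $(M\otimes\Lambda^*V^*,D)$, and the
claim follows from Proposition~\ref{p:acyclic}.

Let $K_{i,p}$ be the part of $K$ of homological degree $i$ and bidegree
$(a+p,b+p)$, and let $T_{i,p}=T_i(M)_{a+p,b+p}$. Both differentials
preserve the difference of the two degrees. So the sum of all the
$K_{i,p}$ is a direct summand of $(K,\partial+e)$, and is acyclic as
well. Give $K_{i,p}$ the total degree $2p-i$. Then
$$
\partial:K_{i,p}\to K_{i-1,p}\quad\text{and}\quad
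e:K_{i,p}\to K_{i+1,p+1}
$$
both have total degree $1$. The filtration by $p$ is finite in each total
degree, so it yields a spectral sequence which starts with the spaces
$T_{i,p}$ and converges to zero. Each of its differentials raises the
total degree by $1$ and strictly increases $p$.

By Lemma~\ref{l:vanish}, $T_{i,p}=0$ whenever $i\ge2$ and $2p-i\le0$.
Thus, for $p\le0$, the only term of total degree $2p$ that can be nonzero
is $T_{0,p}$, and the only such term of total degree $2p-1$ is $T_{1,p}$.
There is no differential between these two, because they have the same
$p$. Consequently, for $p\le0$, the only differential which involves
either $T_{0,p-1}$ or $T_{1,p}$ is
$$
e:T_{0,p-1}\to T_{1,p}.
$$
Since the limit is zero, this map is an isomorphism.

The bigraded Euler characteristic of $(K,\partial)$ is
$(1-s)^\alpha(1-t)^\beta F(s,t)$. Dividing by $1-st$, we see that the
coefficient in question equals
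$$
\sum_{p\le0}\sum_i(-1)^i\dim T_{i,p}
=\sum_{p\le0}(\dim T_{0,p}-\dim T_{0,p-1})=\dim T_{0,0},
$$
and $T_{0,0}=(M/(\theta)M)_{a,b}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Set $\alpha=B+1+a-b$ and $\beta=A+1+b-a$. Then $\alpha+\beta=n$, and the
assumption $a+b\le\min(A,B)+1$ says precisely that $2a\le\alpha$ and
$2b\le\beta$. We apply Lemma~\ref{l:change} from the Appendix to
$H^{A,B}$. Under the substitution of that lemma,
$$
1+u=\frac{1-st}{1-s},\qquad 1+v=\frac{1-st}{1-t},
$$
and the two arguments of $\gamma$ in Definition~\ref{d:h} become the
functions $X$ and $Y$ of \eqref{e:wxy}. Hence, the coefficient of
$u^av^b$ in $H^{A,B}$ is the coefficient of $s^at^b$ in
$$
\frac{(1-st)^{n-1}}{(1-s)^{\beta}(1-t)^{\alpha}}\,\gamma(X,Y)
=\frac{(1-s)^\alpha(1-t)^\beta}{1-st}\,F(s,t).
$$
By Theorem~\ref{t:dim}, it is the dimension of a vector space.
\end{proof}

\begin{rem}\label{r:missing}
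Since $(1-x)Z(x)=(1+x)^{n-2k-1}(1-x^2)H(x,x)$, the unimodality of $Z$
would follow from the inequalities
$$
h_{a-1,b-1}\le h_{a,b}\quad\text{for }a+b\le k+1.
$$
For even $n$, these would follow if the coefficients in
Theorem~\ref{t:dim} were known to stay nonnegative without the factor
$(1-st)^{-1}$. Our argument does not give this. By
Proposition~\ref{p:gamma}, the $\gamma$-positivity of $Z$ would follow
from the next statement, which we also leave open.
\end{rem}

\begin{conj}
For every convex polytope, all the numbers $\gamma_{a,b}$ are
nonnegative.
\end{conj}

\section{Appendix. A change of variables}

The following lemma is a special case of the change of variables formula
for residues. Substitutions of this kind were used by Gessel and Stanton
\cite{GS} to prove the Saalsch\"utz identity.

\begin{lem}\label{l:change}
Let $G(u,v)$ be holomorphic near the origin, and let $a,b\ge0$. Then the
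coefficient of $u^av^b$ in $G$ equals the coefficient of $s^at^b$ in
$$
G\Bigl(\frac{s(1-t)}{1-s},\frac{t(1-s)}{1-t}\Bigr)\,
\frac{1-st}{(1-s)(1-t)}\,\Bigl(\frac{1-s}{1-t}\Bigr)^{a-b}.
$$
\end{lem}

\begin{proof}
The first coefficient is the integral of
$(2\pi{\rm i})^{-2}\,G\,u^{-a}v^{-b}\,d\log u\wedge d\log v$ over a
small torus $|u|=|v|=\epsilon$. Substitute $u=s(1-t)/(1-s)$ and
$v=t(1-s)/(1-t)$. Since $u/s$ and $v/t$ are equal to $1$ at the origin,
the image of a small torus $|s|=|t|=\epsilon$ is homotopic to the above
torus in the complement of the coordinate axes. It remains to note that
$$
u^av^b=s^at^b\Bigl(\frac{1-t}{1-s}\Bigr)^{a-b},\qquad
d\log u\wedge d\log v=\frac{1-st}{(1-s)(1-t)}\,d\log s\wedge d\log t.
$$
\end{proof}

\begin{thebibliography}{BBFK}

\bibitem[BBFK]{BBFK} G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler, L.~Kaup,
{\em Combinatorial intersection cohomology for fans},
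Tohoku Math. J. {\bf 54} (2002), 1--41.

\bibitem[BPSZ]{BPSZ} A.~Bj\"orner, A.~Paffenholz, J.~Sj\"ostrand,
G.~M.~Ziegler, {\em Bier spheres and posets},
Discrete Comput. Geom. {\bf 34} (2005), 71--86.

\bibitem[BM]{BM} L.~A.~Borisov, A.~R.~Mavlyutov,
{\em String cohomology of Calabi-Yau hypersurfaces via mirror symmetry},
Adv. Math. {\bf 180} (2003), 355--390.

\bibitem[Br]{Br} T.~Braden,
{\em Remarks on the combinatorial intersection cohomology of fans},
Pure Appl. Math. Q. {\bf 2} (2006), 1149--1186.

\bibitem[BL]{BL} P.~Bressler, V.~A.~Lunts,
{\em Intersection cohomology on nonrational polytopes},
Compositio Math. {\bf 135} (2003), 245--278.

\bibitem[BH]{BH} W.~Bruns, J.~Herzog, {\em Cohen-Macaulay rings},
revised edition, Cambridge University Press, 1998.

\bibitem[Do]{Do} M.~G.~Dobbins,
{\em Antiprismlessness, or: reducing combinatorial equivalence to
projective equivalence in realizability problems for polytopes},
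Discrete Comput. Geom. {\bf 57} (2017), 966--984.

\bibitem[FMSV]{FMSV} L.~Ferroni, J.~P.~Matherne, M.~Stevens, L.~Vecchi,
{\em Hilbert-Poincar\'e series of matroid Chow rings and intersection
cohomology}, Adv. Math. {\bf 449} (2024), 109733.

\bibitem[FR]{FR} L.~Ferroni, R.~Riccardi,
{\em Eulerian posets and $Z$-polynomials}, preprint arXiv:2510.17679.

\bibitem[GS]{GS} I.~Gessel, D.~Stanton,
{\em Short proofs of Saalsch\"utz's and Dixon's theorems},
J. Combin. Theory Ser. A {\bf 38} (1985), 87--90.

\bibitem[Ka]{Ka} K.~Karu,
{\em Hard Lefschetz theorem for nonrational polytopes},
Invent. Math. {\bf 157} (2004), 419--447.

\bibitem[Pr]{Pr} N.~Proudfoot,
{\em The algebraic geometry of Kazhdan-Lusztig-Stanley polynomials},
EMS Surv. Math. Sci. {\bf 5} (2018), 99--127.

\bibitem[PXY]{PXY} N.~Proudfoot, Y.~Xu, B.~Young,
{\em The $Z$-polynomial of a matroid},
Electron. J. Combin. {\bf 25} (2018), Paper 1.26.

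\bibitem[St1]{St1} R.~P.~Stanley,
{\em Generalized $h$-vectors, intersection cohomology of toric varieties,
and related results}, Adv. Stud. Pure Math. {\bf 11} (1987), 187--213.

\bibitem[St2]{St2} R.~P.~Stanley,
{\em Subdivisions and local $h$-vectors},
J. Amer. Math. Soc. {\bf 5} (1992), 805--851.

\end{thebibliography}

\end{document}
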